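\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newtheorem{remarkk}[thm]{Remark}
\newenvironment{remark}{\begin{remarkk} \em}{\end{remarkk}}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbf}{\mathbb{F}}

\title{Homomorphs of Virtual Knot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim determined which pairs of elements of a group $G$ are the images of
a meridian and longitude under a surjection from a virtual knot group.
His proof begins with a classical knot whose group maps onto $G$. We
give a short proof from the definitions that needs no knot to begin
with: the Gauss diagram and the surjection are read off together from a
single word.

The same word proves his realization theorem for Wirtinger presentations
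of deficiency $0$ or $1$. In particular, it produces a virtual knot with
trivial longitude and any given classical knot group.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}
In 1975 Gonz\'alez-Acu\~na~\cite{ga} proved that a finitely generated
group $G$ which is the normal closure of one element $\mu$ is a quotient
of a knot group. Johnson~\cite{johnson} later gave a simple proof, with
a meridian mapping to $\mu$. The possible images $\lambda$ of the
longitude were found by Edmonds and Livingston~\cite{el} for symmetric
groups and by Johnson and Livingston~\cite{jl} in general. Their answer
involves obstructions in the second and third homology of groups.

For the virtual knots of Kauffman~\cite{kauffman} these obstructions
disappear. Kim~\cite[Theorem~12]{kim} showed that $\lambda$ occurs
exactly when it lies in the commutator subgroup of $G$ and commutes
with~$\mu$. His proof uses the classical theory to obtain a knot whose
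group maps onto $G$ with the longitude mapping to~$1$. He alters one
relator of that group, and then applies his realization theorem for
Wirtinger presentations to return to a Gauss diagram. In this paper we
prove the theorem in one step, without classical knots, connected sums,
the realization theorem, or any change of presentation.

The idea is to label the circle first and draw the arrows afterwards. A
word in conjugates of $\mu$, applied to $\mu$ one letter at a time,
gives a list of labels for the arcs of a circle. Since the tail of an
arrow may be placed anywhere, the labeled circle can be completed to a
Gauss diagram as soon as every letter of the word appears among the
labels. Inserting subwords $uu^{-1}$ arranges this without changing the
value of the word, and that value is the image of the longitude.

The group of the resulting diagram is easy to compute, and this gives
the realization theorem \cite[Theorem~3]{kim} as well. Kim, and
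Kurlin~\cite{kurlin} for links, prove it by sliding the edges of a graph
until they form a cycle. Audoux, Meilhan and Yasuhara~\cite{amy} make a
similar reduction by moves on welded graphs. Here a spanning tree takes
the place of these moves. Virtual knot groups were also characterized by
Silver and Williams~\cite{sw}, and Kim's methods were carried over to
marked Gauss diagrams by Bardakov, Neshchadim and Singh~\cite{bns}.

Theorems~\ref{thm:peripheral} and~\ref{thm:realization} below are Kim's,
and the ingredients of our proofs have precedents. Using one arrow for
each letter of a conjugating word, and canceling a word against its
inverse to control the longitude, both come from \cite[Section~3]{kim}.
Kim also remarks, without details, that the methods of that section
yield some surjection onto $G$. Our starting data, a generating set of
conjugates of $\mu$ together with conjugating words, are those of
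Johnson~\cite{johnson}, and the subwords $uu^{-1}$ are analogous to the
two edges of a band in his construction. What we add is the single word
\eqref{eq:word}, which secures surjectivity and the longitude at once.

Section~\ref{sec:group} contains the definitions and
Section~\ref{sec:homomorphs} the proof of the main theorem.
Realization is treated in Section~\ref{sec:realization}. We end with an
example of ten arrows whose group has nonzero second homology. Results
of \cite{kim} are numbered as in the arXiv version.

\section{Virtual knot groups}
\label{sec:group}
\subsection{Notation}
We write $u^v=v^{-1}uv$. The commutator subgroup of $G$ is $G'$, and the
centralizer of $\mu$ is $Z(\mu)$. Words are not assumed to be reduced.

\subsection{Gauss diagrams}
A \emph{Gauss diagram} is an oriented circle with finitely many arrows,
each carrying a sign $\pm1$, whose heads and tails are distinct points
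of the circle. A \emph{virtual knot} is a class of Gauss diagrams under
the Reidemeister moves \cite{kauffman,gpv}. No planarity condition is
imposed, so any placement of arrows defines a virtual knot.

\subsection{The group, meridian and longitude}
The heads of the $N$ arrows of a diagram $D$ divide its circle into
consecutive arcs $a_0,a_1,\ldots,a_N=a_0$. (If $N=0$, the only arc is
the whole circle.) Suppose that the arrow whose head lies between
$a_{k-1}$ and $a_k$ has sign $\epsilon_k$ and has its tail on the
arc~$b_k$. The \emph{group} $\Pi_D$ is generated by the arcs, subject to
\begin{equation}
\label{eq:relation}
a_k=b_k^{-\epsilon_k}\,a_{k-1}\,b_k^{\epsilon_k},\qquad k=1,\ldots,N.
\end{equation}
The \emph{meridian} and \emph{longitude} are
$$m=a_0,\qquad l=b_1^{\epsilon_1}\cdots b_N^{\epsilon_N}\,m^{-p},
\qquad\mbox{where } p=\epsilon_1+\cdots+\epsilon_N.$$
The group, and the pair $(m,l)$ up to conjugation, depend only on the
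virtual knot \cite{kauffman,gpv}.

\begin{prop}
\label{prop:necessary}
The meridian normally generates $\Pi_D$, and $l\in\Pi_D'\cap Z(m)$.
\end{prop}

\begin{proof}
By \eqref{eq:relation}, $a_k$ is the conjugate of $m$ by
$b_1^{\epsilon_1}\cdots b_k^{\epsilon_k}$. Thus $m$ normally generates,
and $l$, having exponent sum zero, vanishes in the abelianization. The
case $k=N$ shows that $l$ commutes with $m$.
\end{proof}

\section{Homomorphs with a given longitude}
\label{sec:homomorphs}
\subsection{Realizable elements}
Let $G$ be a group and $\mu\in G$. Call $\lambda\in G$ \emph{realizable}
if for some Gauss diagram $D$ there is a surjective homomorphism
$\rho\colon\Pi_D\to G$ with $\rho(m)=\mu$ and $\rho(l)=\lambda$, and
write $\Lambda$ for the set of such $\lambda$. By
Proposition~\ref{prop:necessary}, $\Lambda$ is empty unless $G$ is
finitely generated and is the normal closure of $\mu$.

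\begin{thm}
\emph{\cite[Theorem~12]{kim}}
\label{thm:peripheral}
If $G$ is finitely generated and is the normal closure of $\mu$, then
$\Lambda=G'\cap Z(\mu)$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:necessary} gives $\Lambda\subset G'\cap Z(\mu)$.
Conversely, let $\lambda\in G'\cap Z(\mu)$. Each member of a finite
generating set of $G$ is a product of conjugates of $\mu^{\pm1}$, so
finitely many conjugates $x_1,\ldots,x_n$ of $\mu$ generate $G$. Choose
words $u_1,\ldots,u_n,v$ in these generators such that $x_i=\mu^{u_i}$
and such that $v$ is a product of commutators with value $\lambda$.
Without canceling anything, spell out
\begin{equation}
\label{eq:word}
w=u_1u_1^{-1}\,u_2u_2^{-1}\cdots u_nu_n^{-1}\,v
=y_1^{\epsilon_1}\cdots y_N^{\epsilon_N},
\end{equation}
where $y_k\in\{x_1,\ldots,x_n\}$ and $\epsilon_k=\pm1$. Let
$w_k=y_1^{\epsilon_1}\cdots y_k^{\epsilon_k}$.

Divide an oriented circle by $N$ points into arcs $a_0,\ldots,a_N=a_0$,
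and label $a_k$ with $\mu^{w_k}\in G$. The first and last labels agree,
since $\mu^w=\mu^\lambda=\mu$. Every $x_i$ is a label, since the initial
segment $u_1u_1^{-1}\cdots u_{i-1}u_{i-1}^{-1}u_i$ of $w$ has the same
value as $u_i$. So for each $k$ we can draw an arrow of sign
$\epsilon_k$ from an arc labeled $y_k$ to the point between $a_{k-1}$
and $a_k$. Call this diagram $D$. The labels satisfy
\eqref{eq:relation}, because $w_k=w_{k-1}y_k^{\epsilon_k}$, and so they
define a homomorphism $\rho\colon\Pi_D\to G$ with $\rho(m)=\mu$. It is
onto because every $x_i$ is a label. Finally, $w$ has exponent sum zero,
so $p=0$ and
$\rho(l)=y_1^{\epsilon_1}\cdots y_N^{\epsilon_N}=\lambda$.
\end{proof}

The following was proved separately in \cite[Theorem~11]{kim} by means
of connected sums.

\begin{cor}
Under the same hypotheses, $\Lambda$ is a subgroup of $G$.
\end{cor}

\begin{remark}
\label{rem:word}
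The proof uses only three properties of $w$: its value is $\lambda$, its
exponent sum is zero, and every $x_i$ is among the labels $\mu^{w_k}$.
Any shorter word with these properties will do.
\end{remark}

\section{Realization}
\label{sec:realization}
In this section we compute the group of the diagram just constructed,
for a definite choice of tails. Nothing here is needed for
Theorem~\ref{thm:peripheral}.

\subsection{The group of the diagram}
Now let $x_1,\ldots,x_n$ be abstract letters.

\begin{lem}
\label{lem:star}
Let $u_2,\ldots,u_n,v$ be any words in $x_1,\ldots,x_n$, and let $p$ be
the exponent sum of $v$. Then
$$\langle\,x_1,\ldots,x_n\mid
x_2=x_1^{u_2},\ \ldots,\ x_n=x_1^{u_n},\ x_1=x_1^{v}\,\rangle$$
is the group of a Gauss diagram with meridian $x_1$ and longitude
$vx_1^{-p}$.
\end{lem}

\begin{proof}
Let $u_1$ be empty, and take $w$, $w_k$ and the arcs $a_k$ as before.
Let $k_i$ be the length of
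$u_1u_1^{-1}\cdots u_{i-1}u_{i-1}^{-1}u_i$, so that $k_1=0$. Give the
$k$-th arrow the sign $\epsilon_k$, and if $y_k=x_i$ put its tail
on~$a_{k_i}$. With $x_i$ as a second name for $a_{k_i}$, the group of
this diagram is
$$\langle\,x_1,\ldots,x_n,a_0,\ldots,a_N\mid
x_i=a_{k_i},\ \ a_k=y_k^{-\epsilon_k}a_{k-1}y_k^{\epsilon_k},\ \
a_0=a_N\,\rangle.$$
The relation $x_1=a_0$ and the $N$ relations of the arrows say exactly
that $a_k=x_1^{w_k}$ for $k=0,\ldots,N$. Use them to eliminate all
the~$a_k$. Since $w_{k_i}=u_i$ and $w_N=v$ in the free group, the
remaining relations become $x_i=x_1^{u_i}$ for $i\ge2$ and $x_1=x_1^v$.
The meridian is $a_0=x_1$ and the longitude is $wx_1^{-p}=vx_1^{-p}$.
\end{proof}

\subsection{Wirtinger presentations}
A presentation with generators $x_1,\ldots,x_n$ and $q$ relations is a
\emph{Wirtinger presentation} if each relation has the form $x_j=x_i^s$
for a word $s$, and all the generators are conjugate in the group. Its
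\emph{deficiency} is $n-q$.

\begin{thm}
\emph{\cite[Theorem~3 and Proposition~6]{kim}}
\label{thm:realization}
A group $\Pi$ with a Wirtinger presentation of deficiency $0$ or $1$ is
a virtual knot group. If the deficiency is~$1$, the meridian can be
taken to be any conjugate $t$ of $x_1$, and the longitude to be any
$\lambda\in\Pi'\cap Z(t)$.
\end{thm}

\begin{proof}
Regard the generators as vertices and the relations as edges. The
abelianization of $\Pi$ is free abelian on the components of this graph.
As the generators are all conjugate, the graph is connected. Choose a
spanning tree. Write each of its $n-1$ relations as $x_j=x_i^s$ with
$x_i$ the end nearer to $x_1$, and define $u_j=u_is$ recursively,
starting with $u_1$ empty. By induction on the distance from $x_1$,
these relations are together equivalent to $x_j=x_1^{u_j}$,
$j=2,\ldots,n$.

If the deficiency is $0$, one relation $x_j=x_i^s$ is left. Given the
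others, it is equivalent to $x_1=x_1^v$ with $v=u_isu_j^{-1}$, and
Lemma~\ref{lem:star} applies.

If the deficiency is $1$, no relation is left. After an inner
automorphism we may assume $t=x_1$. Let $v$ be a product of commutators
with value $\lambda$. Then $x_1=x_1^v$ already holds in $\Pi$, so we may
add this relation and apply Lemma~\ref{lem:star} with $p=0$.
\end{proof}

Classical knot groups have Wirtinger presentations of deficiency~$1$,
so the choice $\lambda=1$ recovers \cite[Corollary~7]{kim}.

\begin{cor}
Every classical knot has the same group as some virtual knot whose
longitude is trivial.
\end{cor}

\section{Examples}
\label{sec:examples}
\subsection{A diagram mapping onto $S_4$}
Let $G=S_4$, generated by $x=(12)$, $y=(23)$ and $z=(34)$. Let $\mu=x$
and $\lambda=(12)(34)$. Following Remark~\ref{rem:word}, take
$$w=(yxzy)\,(yxzy)^{-1}\,zx^{-1}.$$
Its letters and the labels of the arcs are as follows.
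\begin{center}
\small
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|ccccccccccc}
$k$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10\\
\hline
\rule{0pt}{2.6ex}$y_k^{\epsilon_k}$ & & $y$ & $x$ & $z$ & $y$ & $y^{-1}$
& $z^{-1}$ & $x^{-1}$ & $y^{-1}$ & $z$ & $x^{-1}$\\
$\mu^{w_k}$ & (12) & (13) & (23) & (24) & (34) & (24) & (23) & (13)
& (12) & (12) & (12)
\end{tabular}
\end{center}
Put the tails for the letters $x$, $y$ and $z$ on $a_0$, $a_2$ and $a_4$,
respectively. This gives a diagram $D$ with ten arrows and a surjection
$\rho\colon\Pi_D\to S_4$ with $\rho(m)=(12)$ and $\rho(l)=(12)(34)$.

\subsection{Nonzero second homology}
The group of this diagram has $H_2(\Pi_D)\ne0$. The argument is a form
of the Pontryagin product obstruction of \cite{el,jl}. Identify $S_4$
with $PGL_2(\bbf_3)$, acting on the projective line, so that $(12)$ and
$(34)$ are the classes of
$$A=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
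\qquad\mbox{and}\qquad
B=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Suppose that $H_2(\Pi_D)=0$. Since $H_1(\Pi_D)=\bbz$, the universal
coefficient theorem gives $H^2(\Pi_D;\bbz/2)=0$. Every central extension
of $\Pi_D$ by $\bbz/2$ therefore splits \cite[Chapter~IV]{brown}, and
$\rho$ lifts to $GL_2(\bbf_3)$. The lift sends the commuting elements
$m$ and $l$ to $\pm A$ and $\pm AB$. These do not commute, because
$AB=-BA$, and we have a contradiction.

Since classical knot groups have zero second homology, the same argument
shows that no classical knot realizes this pair $(\mu,\lambda)$.

\end{document}
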